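# EXACT DOSE KINETICS OF EXCITON-INDUCED FRENKEL PAIR FORMATION IN CRYOCRYSTALS

Claude

*Autonomous unpublished manuscript*

Abstract: Damage of a rare-gas solid is treated as a stochastic process in which mobile excitons create Frenkel pairs and are captured by pairs created earlier. The process reduces exactly to a static equation. This gives dose curves for any excitation profile, with rigorous bounds on the effect of defect correlations. Capture alone does not saturate the damage: the number of pairs grows as $t^{1/2}$ under bulk excitation and as $t^{1/3}$ under surface excitation. If captured excitons can heal defects, saturation does occur, and the saturated state is found exactly.

Key words: Rare-gas solids, Self-trapping, Frenkel pairs, Dose curves, Exciton diffusion, Defect correlations

## 1. INTRODUCTION

An insulator can be damaged by radiation too soft to displace an atom, provided that the electronic excitation localizes and passes its energy to the lattice [1,2]. In rare-gas solids (RGS) this can be followed in real time. Their molecular luminescence has a subband $M_2$, emitted in the regular lattice, and a subband $M_1$, associated with defects. Ogurtsov [3] reviewed the evidence from these subbands that exciton self-trapping creates stable Frenkel pairs. He argued that the pair concentration saturates once capture at defects outweighs self-trapping, and attributed the later decline of $M_1$ to aggregation.

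The most developed quantitative description known to us is that of Ogurtsov, Bliznjuk and Masalitina [4], who fit the defect subband by

$$I_1(t)=I_1(0)+\frac{Kt}{L+t}. \tag{1}$$

A second hyperbola describes the decline [5]. The underlying rate equations give a constant rate of pair production, derived for the initial stage. They omit the reduction of this rate by the pairs themselves, the depth profile of the damage, and correlations between defects.

Self-limiting defect creation has been described by rate equations in other materials [6,7], and a square-root law is an elementary consequence of well-mixed equations. Variational bounds on capture rates are known for traps with prescribed statistics [8]. Here, however, the statistics are generated by the excitons, because new pairs appear where old ones have not depleted the exciton density. To handle this we borrow the time-integrated concentration used for fluid–solid reactions [9] and growth models [10], and combine it with a random time change [11].

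The present paper derives the dose kinetics without a closure assumption. It gives two-sided bounds valid at every dose, closed-form replacements for Eq. (1), and the exact saturated state. The work is theoretical and concerns excitation below the band gap.

## 2. MODEL

The crystal is a finite connected lattice with sites $x$, on which three kinds of process take place.

(i) Free excitons are created at the Poisson rate $g(x)$, with $J=\sum g>0$. They hop with symmetric rates $w(x,y)$.

(ii) An exciton self-traps at rate $k$ and then leaves a stable pair at that site with probability $\eta>0$. We put $\beta=\eta k$. Other losses, such as surface quenching, have rate $\sigma(x)\ge0$.

(iii) Each of the $m(x)$ pairs at site $x$ captures an exciton there at rate $\gamma$. A capture heals the pair with probability $h$. The mechanism of Ref. [3] corresponds to $h=0$.

The pairs are immobile, and initially the $m(x)$ are independent Poisson numbers with mean $n_0$. Excitons do not interact, and their lifetime is negligible on the time scale of damage. The model is meant for concentrations well below one pair per site.

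Define

$$Hu(x)=[k+\sigma(x)]u(x)+\sum_y w(x,y)[u(x)-u(y)].$$

For a diagonal $V\ge0$, the matrix $G_V=(H+V)^{-1}$ is symmetric, and its entries are positive and decrease with $V$. We write $G=G_0$. The exciton density $\rho$ obeys

$$(H+\gamma m)\rho=g. \tag{2}$$

Pairs therefore appear at $x$ at rate $\beta\rho(x)$ and disappear at rate $h\gamma m(x)\rho(x)$. Brackets will denote averages over this Markov process.

The probability of self-trapping in the regular lattice and its time average are

$$P(t)=\frac kJ\sum_x\langle\rho(x)\rangle,\qquad Y(t)=\frac1t\int_0^tP\,dt'.$$

The $M_2$ intensity is proportional to $P$. For $h=\sigma=0$ the $M_1$ intensity is proportional to $1-P$, apart from a multiple of $P$ emitted by the short-lived off-center state [3].

We also need the capture constant of an isolated pair, which has the Collins–Kimball form [12], and one lattice sum:

$$c(x)=\frac{\gamma}{1+\gamma G(x,x)},\qquad B=\max_x\sum_yG(x,y)^2.$$

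The largest and smallest values of $c(x)$ are $c_+$ and $c_-$.

## 3. EXCITON EXPOSURE AND LUMINESCENCE OF A DAMAGED CRYSTAL

The central quantity is the exposure of a site, $\Phi(x,t)=\int_0^t\rho(x,t')\,dt'$. It satisfies $0\le\Phi\le tGg$.

Assign to each site an independent Poisson set of *latent pairs* $(s_i,Q_i)$ with intensity

$$d\mu=[n_0\,\delta_{\rm Dirac}(s)+\beta]\,ds\;he^{-hQ}dQ,\qquad s\ge0,\ Q>0.$$

For $h=0$ take $Q=\infty$. Let pair $i$ be present while $s_i\le\Phi(x,t)<s_i+Q_i/\gamma$.

Poisson points and exponential lifetimes have no memory. Whatever the history, pairs then appear at rate $\beta\dot\Phi=\beta\rho$, and each disappears at rate $h\gamma\rho$. This construction is therefore the process of Section 2. Integrating Eq. (2) over time gives the following statement.

**Result 1.** *At each time the exposure solves the static equation*

$$H\Phi+F(\Phi)=tg,\qquad F_x(u)=\sum_{i\ {\rm at}\ x}\min\{Q_i,\gamma(u-s_i)_+\}, \tag{3}$$

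*in which the random functions $F_x$ are independent.*

Here $z_+=\max(z,0)$. Equation (3) has a comparison property. If every $F_x$ is nondecreasing and $Hu+F(u)\le Hu'+F(u')$, then $u\le u'$. Indeed, at a positive maximum of $u-u'$ we would have $H(u-u')>0$ and $F(u)\ge F(u')$, a contradiction. In particular, the solution is unique.

We compare Eq. (3) with the deterministic *dose equation*

$$H\varphi+f_h(\varphi)=tg, \tag{4}$$

where $f_h(0)=0$ and

$$f_h'(u)=c\,n_0e^{-hcu}+\frac{\beta}{h}\left(1-e^{-hcu}\right).$$

Its solution is obtained by integrating $\dot\varphi=[H+f_h'(\varphi)]^{-1}g$ from $\varphi=0$. For $h=0$,

$$f_0=c\Psi,\qquad \Psi(u)=n_0u+\tfrac12\beta u^2.$$

An asterisk marks a quantity computed from $\varphi$; thus $Y^*=k\sum\varphi/(tJ)$.

**Result 2.** *Let $hc_+n_0\le\beta$. For every lattice, excitation profile and time,*

$$\langle\Phi(x)\rangle\le\varphi(x),\qquad Y^*-\delta\le Y\le Y^*. \tag{5}$$

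*For any $h$ one may take $\delta=c_+\gamma^2B\,(n_0+\beta t\max Gg)^2/k$. For $h=0$ one may take*

$$\delta=4\,\frac{c_+}{c_-}\,\gamma^2B\,\bar n,\qquad \bar n=n_0+\beta\bar\varphi,\qquad\bar\varphi=\frac1J\sum_xg\varphi. \tag{6}$$

*If $h=\sigma=0$, then also*

$$Y\ge\frac{k}{2(k+\gamma^2\bar n/c_-)}. \tag{7}$$

*Proof.* We use two facts about a Poisson process [13, Theorems 4.1 and 18.7]. A superscript $+$ means that one point has been added to the configuration.

- *Mecke's formula.* The mean of a nonnegative sum over the points equals the integral, over the intensity, of the mean term belonging to the added point.
- *The Poincaré inequality.* A square-integrable functional $X$ has variance at most the integral of $\langle(X^+-X)^2\rangle$ over the intensity.

(i) *Adding one latent pair.* Add $(s,Q)$ at site $y$, and let $q=\min\{Q,\gamma(\Phi^+(y)-s)_+\}$ be its term in Eq. (3). By comparison, $\Phi^+\le\Phi$.

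Write $F(\Phi)-F(\Phi^+)=V(\Phi-\Phi^+)$. Then $0\le V(x)\le\gamma M(x)$, where $M(x)$ counts the original latent pairs at $x$ with $s_i\le\Phi(x)$. Subtracting the two versions of Eq. (3) gives

$$\Phi(x)-\Phi^+(x)=q\,G_V(x,y). \tag{8}$$

Insert this into the definition of $q$. The resulting scalar equation has the unique solution

$$q=\min\{Q,\ c_V(\Phi(y)-s)_+\},\qquad c_V=\frac{\gamma}{1+\gamma G_V(y,y)}. \tag{9}$$

Since $G-G_V=GVG_V\le GVG$ entrywise,

$$c\le c_V\le\gamma,\qquad c_V-c=c\,c_V(G-G_V)(y,y)\le c\gamma^2\sum_xG(y,x)^2M(x). \tag{10}$$

(ii) *Upper bound.* Direct integration gives $\int\min\{Q,c(u-s)_+\}\,d\mu=f_h(u)$. The hypothesis ensures $0\le f_h''\le c\beta$. Mecke's formula, $c_V\ge c$ and Jensen's inequality then give

$$\langle F_y\rangle=\int\langle q\rangle\,d\mu\ \ge\ \langle f_h(\Phi(y))\rangle\ \ge\ f_h(\langle\Phi(y)\rangle).$$

Hence $H\langle\Phi\rangle+f_h(\langle\Phi\rangle)=tg-r$, where $r=\langle F\rangle-f_h(\langle\Phi\rangle)\ge0$. Comparison gives $\langle\Phi\rangle\le\varphi$. Subtracting from Eq. (4) and summing over sites, we obtain

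$$\sum(k+\sigma)(\varphi-\langle\Phi\rangle)+\sum[f_h(\varphi)-f_h(\langle\Phi\rangle)]=\sum r. \tag{11}$$

Both sums on the left are nonnegative, so it suffices to show that $\sum r\le\delta\,tJ$.

(iii) *The remainder.* Equations (9) and (10), with $\int(u-s)_+d\mu=\Psi(u)$, give

$$\langle F_y\rangle-\langle f_h(\Phi(y))\rangle\le c\gamma^2\sum_xG(y,x)^2\langle M(x)\Psi(\Phi(y))\rangle.$$

By Mecke's formula and $\Phi^+\le\Phi$, the last average is at most $\langle\Psi'(\Phi(x))\Psi(\Phi(y))\rangle$.

Next, $\langle f_h(\Phi)\rangle-f_h(\langle\Phi\rangle)\le\frac12c\beta\,{\rm Var}\,\Phi$. The Poincaré inequality and Eqs. (8)–(10) give

$${\rm Var}\,\Phi(y)\le\gamma^2\sum_xG(y,x)^2\left\langle n_0\Phi(x)^2+\tfrac13\beta\Phi(x)^3\right\rangle.$$

Both $\Psi$ and $\Psi'$ are increasing, so

$$\Psi'(u)\Psi(u')+\Psi'(u')\Psi(u)\le\Psi'(u)\Psi(u)+\Psi'(u')\Psi(u').$$

Summing the two contributions over $y$ and using the symmetry of $G$, we find

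$$\sum r\le c_+\gamma^2B\sum_x\langle T(\Phi(x))\rangle,\qquad T(u)=n_0^2u+2n_0\beta u^2+\tfrac23\beta^2u^3. \tag{12}$$

Now $T(u)\le u(n_0+\beta u)^2$, $\Phi\le tGg$ and $\sum Gg\le J/k$. This proves the value of $\delta$ stated for general $h$.

(iv) *The case $h=0$.* Put $S_j=\sum\langle\Phi^j\rangle$. Summing Eq. (3) over sites gives $\sum\langle\Psi(\Phi)\rangle\le tJ/c_-$. Multiplying it by $\Phi$ before summing gives $\sum\langle\Phi F\rangle\le tJ\bar\varphi$, because $H$ is positive definite.

If $q>0$, then $\Phi^+(y)>s$. Mecke's formula therefore yields

$$\langle\Phi F_y\rangle\ge c\beta\Big\langle\int_0^{\Phi}s(\Phi-s)\,ds\Big\rangle=\tfrac16c\beta\langle\Phi^3\rangle,\qquad\text{so}\qquad S_3\le\frac{6tJ\bar\varphi}{c_-\beta}. \tag{13}$$

Since $T\le4n_0\Psi+\frac23\beta^2u^3$, Eq. (6) follows from Eq. (12).

Finally let $\sigma=0$. From $c_V\le\gamma$ we have $tJ\le(k+\gamma n_0)S_1+\frac12\gamma\beta S_2$. Use $S_2\le\frac12(aS_1+S_3/a)$ with $a=3\gamma\bar\varphi/c_-$, together with Eq. (13). This gives

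$$\tfrac12tJ\le\left(k+\gamma n_0+\frac{3\gamma^2\beta\bar\varphi}{4c_-}\right)S_1,$$

which implies Eq. (7). ∎

The size of $\delta$ has a simple meaning. Let $D$ be the exciton diffusion coefficient, $v$ the volume per site, $\ell=(D/k)^{1/2}$ the diffusion length and $R=cv/4\pi D$ the capture radius. The diffusion Green function $ve^{-r/\ell}/4\pi Dr$ gives $B\simeq v\ell/8\pi D^2$ in the bulk, and at most twice this near a reflecting surface. In the bulk Eq. (6) becomes

$$\delta\simeq2\left(\frac\gamma c\right)^2\frac R\ell\,\frac{c\bar n}{k}.$$

For the illustrative values $R=0.05$ nm, $\gamma=2c$ and $\ell=100$ nm, this is $4\times10^{-3}\,c\bar n/k$. The ratio $c\bar n/k$ is of order one when capture begins to outweigh self-trapping.

For $h=0$ the mean pair profile is $\langle m\rangle=n_0+\beta\langle\Phi\rangle$, so Eq. (11) also bounds its summed error by $\eta\delta tJ$. In this case $P$ is nonincreasing and lies between the forward and backward difference quotients of $tY$. Thus $P$ itself tends to $P^*$ as $\delta\to0$.

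## 4. FRENKEL PAIR ACCUMULATION WITHOUT HEALING

Throughout this section $h=\sigma=0$. Consider first uniform excitation of a periodic crystal of $N$ sites with translation-invariant hopping. Equation (4) gives, for $n^*=n_0+\beta\varphi$,

$$k+cn^*=\left[(k+cn_0)^2+2c\beta gt\right]^{1/2},\qquad P^*=\frac{k}{k+cn^*}. \tag{14}$$

Here the instantaneous yield can be bounded directly. For $\kappa>0$ let $\Gamma_\kappa=(H-k+\kappa)^{-1}$ and $c_\kappa=\gamma/[1+\gamma\Gamma_\kappa(x,x)]$.

**Result 3.** *At every time and for every $\kappa>0$,*

$$\frac{k\,(1-c_\kappa n^*/\kappa)_+^2}{k+c_\kappa n^*}\le P(t)\le\frac{k}{k+cn^*}. \tag{15}$$

*Moreover, for any initial arrangement of defects,*

$$\frac{d}{dt}P^{-2}\ge\frac{2c\beta g}{k^2}. \tag{16}$$

*Proof.* Let $U=kG_{\gamma m}\mathbf 1$, so that $P=N^{-1}\sum\langle U\rangle$. A pair appears at $x$ at rate $\beta gU(x)/k$. By the rank-one inversion formula it lowers $\sum U$ by $c_{\gamma m}U(x)^2/k$, where $c_{\gamma m}\ge c$ is defined as in Eq. (9). Jensen's inequality gives

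$$\dot P\le-\frac{c\beta g}{k^2N}\sum_x\langle U(x)^3\rangle\le-\frac{c\beta g}{k^2}P^3,$$

which is Eq. (16). Letting $t\to0$ in Eq. (5) gives $P(0)\le P^*(0)$. Integration of Eq. (16) then proves the upper bound.

For the lower bound, fix a configuration with $\nu N$ pairs at sites $x_i$. Put

$$\psi_i=c_\kappa\Gamma_\kappa(\cdot,x_i),\qquad \chi=1-\max_i\psi_i,$$

with $\chi=1$ if there are no pairs. Then $0\le\chi\le1$. Since $\sum_x\psi_i=c_\kappa/\kappa$, we have $\sum\chi\ge N(1-\nu c_\kappa/\kappa)$.

The squared difference of $\chi$ across a bond is at most the sum of the squared differences of the $\psi_i$. Also $\chi(x_i)\le1-\psi_i(x_i)=c_\kappa/\gamma$. Therefore

$$\chi\cdot(H+\gamma m)\chi\le kN+\nu N\left[c_\kappa^2\Gamma_\kappa(x,x)+c_\kappa^2/\gamma\right]=N(k+\nu c_\kappa).$$

The Cauchy–Schwarz inequality gives

$$\frac1N\sum U\ge\frac{k\,(\sum\chi)^2}{N\,\chi\cdot(H+\gamma m)\chi}\ge\frac{k(1-\nu c_\kappa/\kappa)_+^2}{k+\nu c_\kappa}.$$

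The last expression is convex and nonincreasing in $\nu$, and $\langle\nu\rangle\le n^*$ by Result 2. Averaging completes the proof. ∎

Letting $\kappa\to\infty$ gives $(c/\gamma)P^*\le P\le P^*$. Since $d\langle m\rangle/dt=\eta gP$, it follows that

$$\frac c\gamma\,(n^*-n_0)\le\langle m\rangle-n_0\le n^*-n_0. \tag{17}$$

Thus **the pair concentration grows as $t^{1/2}$ and does not saturate**, whatever correlations develop. The $M_1$ intensity levels off only because it cannot exceed the supply of excitons. It approaches its limit as $t^{-1/2}$, which excludes the $t^{-1}$ tail of Eq. (1) within this model.

In three dimensions $c_\kappa/c\le1+O(R\sqrt{\kappa/D})$ for small $\kappa$. Choosing $\kappa=D(n^*/v)^{2/3}$ makes the two sides of Eq. (15) agree within a relative error of order $R(n^*/v)^{1/3}$. This is the ratio of the capture radius to the distance between pairs.

Real samples are excited through a surface. When all lengths exceed the lattice constant, we take the usual continuum form of Eq. (4), with constant $c$ and a reflecting surface at $z=0$:

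$$-D\varphi''+k_1\varphi+\tfrac12c\beta\varphi^2=tg(z),\qquad k_1=k+cn_0. \tag{18}$$

Let $\ell_1=(D/k_1)^{1/2}$, and let $p=P^*(t)/P^*(0)$ be the normalized $M_2$ intensity. Three cases have closed solutions.

(i) *Uniform excitation.* Equation (14) gives $p=(1+2t/\tau)^{-1/2}$, with $\tau=k_1^2/c\beta g$.

(ii) *Weak absorption,* $g=g_0e^{-\alpha z}$ with $\alpha\ell_1\to0$. Each layer follows case (i). With $\tau=k_1^2/c\beta g_0$,

$$p=\int_0^1\left(1+\frac{2t\xi}{\tau}\right)^{-1/2}d\xi=\frac{2}{1+\sqrt{1+2t/\tau}}.$$

(iii) *Surface excitation.* The source is replaced by the condition $-D\varphi'(0)=jt$, where $j=\int g\,dz$. Substitution in Eq. (18) verifies the pair profile

$$n^*(z)-n_0=\beta\varphi=\frac{3k_1/c}{\sinh^2[(z+z_0)/2\ell_1]}. \tag{19}$$

Put $\zeta=\coth(z_0/2\ell_1)$ and $\tau=3k_1^2\ell_1/c\beta j$. The boundary condition and the integral of Eq. (19) give

$$\zeta^3-\zeta=\frac t\tau,\qquad\int_0^\infty(n^*-n_0)\,dz=\frac{6k_1\ell_1}{c}(\zeta-1). \tag{20}$$

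Differentiating the integral with respect to time gives

$$p=\frac{2}{3\zeta^2-1}. \tag{21}$$

The number of pairs now grows as $t^{1/3}$, because the damaged layer shields the interior. This regime lasts while $z_0$ and $\ell_1$ greatly exceed both the absorption length and the lattice constant.

The growth exponents do not require $\delta$ to be small. At late times $\bar n\propto t^{1/2}$ in case (ii) and $\bar n\propto t^{2/3}$ in case (iii). The lower bound (7) then has the same power of $t$ as the upper bound $Y^*$.

*Table 1.* Dose laws without healing. Here $t_p$ is the time at which $M_2$ has fallen to the fraction $p$. The last row is Eq. (1) with complete transfer of intensity and $\tau=L$.

| Excitation | $t/\tau$ | Late $p$ | Late number of pairs | $t_{1/4}/t_{1/2}$ |
|---|---|---|---|---|
| Uniform | $(1-p^2)/2p^2$ | $t^{-1/2}$ | $t^{1/2}$ | 5 |
| Weak absorption | $2(1-p)/p^2$ | $t^{-1/2}$ | $t^{1/2}$ | 6 |
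| Surface | $2(1-p)(2+p)^{1/2}/(3p)^{3/2}$ | $t^{-2/3}$ | $t^{1/3}$ | $9/\sqrt5\approx4.02$ |
| Hyperbola [4] | $(1-p)/p$ | $t^{-1}$ | – | 3 |

The last column contains no adjustable parameter and does not depend on $n_0$. The success of Eq. (1) at moderate doses is also understandable. With $\theta=t/\tau$, the three functions $1-p$ agree through second order with

$$\frac{\theta}{1+3\theta/2},\qquad\frac{\theta/2}{1+\theta},\qquad\frac{3\theta/2}{1+2\theta}.$$

A hyperbola matched to the early data thus predicts only $2/3$, $1/2$ or $3/4$ of the true final change in intensity.

The late decline of $M_1$ can be included as a simple form of aggregation. Suppose that a capture converts a pair, with probability $b\le\beta/(c_+n_0)$, into a complex that still captures at rate $\gamma$ but emits no $M_1$. The exposure and $P$ are unchanged. The mean number $\Lambda$ of captures by unconverted pairs up to time $t$ obeys

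$$\Big|\Lambda-\sum_xf_b(\varphi)\Big|\le\delta\,tJ. \tag{22}$$

To see this, note that Mecke's formula gives $\Lambda=\sum_y\int\langle(1-e^{-bq})/b\rangle\,d\mu$, with $q$ from Eq. (9). The estimates in steps (ii) and (iii) of the proof of Result 2 apply with $f_b$ in place of $f_h$. They place $\Lambda-\sum f_b(\langle\Phi\rangle)$ between $0$ and $\delta tJ$. Since $0\le f_b'\le f_0'$, Eq. (11) places $\sum[f_b(\varphi)-f_b(\langle\Phi\rangle)]$ in the same interval, which proves Eq. (22).

For uniform excitation and $n_0=0$, the corresponding yield from stable pairs is

$$\frac1g\frac{d f_b(\varphi)}{dt}=\frac\eta b\,p\left\{1-\exp\left[-\frac b\eta\left(\frac1p-1\right)\right]\right\}.$$

It rises linearly, passes through a maximum and falls as $t^{-1/2}$. This one expression covers both stages that are fitted separately in Ref. [5].

## 5. SATURATION INDUCED BY HEALING

For $h>0$ the approach to saturation is described by Eq. (4), within the bounds of Result 2. The final state can be found without any error term. Put

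$$\lambda=\beta/h,\qquad\mathcal K=\lambda(H+\lambda)^{-1}.$$

**Result 4.** *For $h>0$ the defect configuration converges in law to a unique stationary state, which does not depend on $g$. In this state*

$$\Big\langle\prod_xz_x^{m(x)}\Big\rangle=\exp\Big[\frac\lambda\gamma\sum_x(z_x-1)\Big]\det\left[1+\mathcal K(Z-1)\right], \tag{23}$$

*where $Z={\rm diag}(z_x)$. The mean exciton density is $\langle\rho\rangle=(H+\lambda)^{-1}g$.*

*Proof.* Let $\Delta(m)=\det(H+\gamma m)$. By Cramer's rule, $\Delta(m)\rho(x)$ does not depend on $m(x)$. Consider the weights

$$W(m)=\Delta(m)\prod_x\frac{(\lambda/\gamma)^{m(x)}}{m(x)!}.$$

If $m'$ is $m$ with one more pair at $x$, then

$$W(m)\,\beta\rho_m(x)=W(m')\,h\gamma\,[m(x)+1]\,\rho_{m'}(x).$$

This is detailed balance. The weights are summable, the process is irreducible because $\rho>0$, and its total jump rate is at most $J$. It therefore converges to the normalized weights $W$.

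The determinant and its cofactors are affine in each $m(x)$ separately. Averaging them over independent Poisson variables thus replaces each $m(x)$ by its mean, and

$$\sum_mW(m)\prod_x z_x^{m(x)}=e^{(\lambda/\gamma)\sum z_x}\det(H+\lambda Z).$$

Normalization gives Eq. (23). The same replacement in the cofactors gives $\langle G_{\gamma m}\rangle=(H+\lambda)^{-1}$. ∎

The saturated damage is the sum of a Poisson field and an independent determinantal point process. The latter is known in another setting, as the set of roots of a random spanning forest [14]. Differentiation of Eq. (23) gives

$$\langle m(x)\rangle=\frac\lambda\gamma+\mathcal K(x,x),\qquad{\rm Cov}[m(x),m(y)]=-\mathcal K(x,y)^2\quad(x\ne y).$$

The pairs avoid each other over the length $[D/(k+\lambda)]^{1/2}$, although no force acts between them. For $\sigma=0$,

$$P(\infty)=\frac{h}{h+\eta}.$$

A true plateau therefore leaves a nonzero $M_2$ intensity that is independent of the excitation profile, the initial defects and the capture rate. It measures the ratio of the healing and creation probabilities.

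## 6. CONCLUSIONS

The competition between exciton self-trapping and capture at radiation defects reduces exactly to a static problem with independent disorder. The resulting dose equation bounds the mean exposure at every site, and its error is controlled by the ratio of the capture radius to the diffusion length. Without healing, the damage follows a square-root or a cube-root law even after the defect luminescence has nearly levelled off. With healing, it reaches an explicitly known correlated state.

These statements concern immobile point defects and incoherent exciton transport. The parameters $\eta$, $\gamma$, $h$ and $b$ are inputs, so the theory does not decide between the excited-state and ground-state mechanisms of the elementary displacement. We have not fitted measured curves. The time ratios in Table 1, the depth profile (19) and the residual $M_2$ intensity provide direct tests.
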